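\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{rem}[theor]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\mathfrak e}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent{\bf Proof.~}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\tri}{\hfill$\blacktriangleright$\medskip}

\begin{document}

\begin{center}
{\Large\bf Reciprocal Relations for Orthosymplectic\\[3pt] Quantum Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
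\end{center}

\begin{abstract}\noindent
We find all relations in the characteristic subalgebra of an arbitrary quantum matrix algebra of the Birman--Murakami--Wenzl type, for $q$ not a root of unity. No condition on the height or on the ranks of projectors is imposed. Every such algebra has an orthosymplectic type $(m|2n)$, and its characteristic subalgebra is the algebra of supersymmetric polynomials on a reciprocal spectrum. After a localization the relations are generated by products of two determinants of order $n+1$. For $n=0$ this completes the reciprocal relations of Ogievetsky and Pyatov to a presentation. We also answer their question about the rank-one hypothesis, roots of unity included: at height $k$ it is superfluous if $q^{k+2}\neq-1$, and it cannot be dropped if $q^{k+2}=-1$.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum matrix (QM-) algebra $\mathcal M(R,F)$ is generated by the entries of a matrix $M$, whose commutation rules are written in terms of two Yang--Baxter matrices $R$ and $F$ \cite{IOP1}. The FRT-algebras \cite{FRT} and the reflection equation algebras are the basic examples. Each QM-algebra contains a commutative \emph{characteristic subalgebra}, which replaces the algebra of conjugation invariant polynomials of a matrix. To speak of the eigenvalues of $M$ one has to know the relations in this subalgebra.

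A Hecke type matrix $R$ has, for generic $q$, a type $GL(m|n)$ which can be read off a Hilbert series \cite{Hai,Da}. The characteristic subalgebra is then parameterized by supersymmetric polynomials \cite{GPS}. For $R$ of the Birman--Murakami--Wenzl (BMW) type the theory is due to Ogievetsky and Pyatov. They proved that the characteristic subalgebra is generated by the contraction $g$ and the elementary sums $\e_i$ \cite{OP1}, and treated the symplectic case in \cite{OP2}. The main result of \cite{OP3} (theorem 4.7) is the set of \emph{reciprocal relations}
\begin{equation}\label{old}
g^{k-i}\,\e_i=\e_k\,\e_{k-i},\qquad 0\le i<k .
\end{equation}
It is proved under three assumptions: $R$ has a finite height $k$, the BMW parameters satisfy $\mu=q^{1-k}$, and the top $q$-antisymmetrizer has rank one. In remark 3.2 of that paper it is conjectured that the third assumption follows from the other two. The relations (\ref{old}) underlie the orthogonal Cayley--Hamilton theorem and spectral parameterization \cite{OP4}; see also \cite{OP5}. The orthosymplectic case is listed as open in \cite{OP4}.

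In the present work we remove all three assumptions, for $q$ not a root of unity, and determine the whole ideal of relations. At the roots of unity allowed in \cite{OP3} we settle the rank-one question and enlarge the set (\ref{old}), but we do not prove that the enlarged set is complete. As in \cite{OP3}, the loop parameter of the BMW algebra is nonzero throughout. This excludes the types with $m=2n$.

Our answer has a classical prototype. The tensor ideals of the Brauer category form a chain and are the kernels of the functors to the representations of $OSp(m|2n)$ \cite{CH,Co,LZ}. From that theory we borrow the coordinates on partitions \cite{CDM} and the action of translation functors on a Fock space \cite{ES}. A relation in the characteristic subalgebra need not a priori come from the kernel of the Yang--Baxter representation, so we classify ideals of traces directly. Determinantal presentations of rings of supersymmetric polynomials of the general linear type were given in \cite{Se}.

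\medskip
The paper is arranged as follows.

Section \ref{s2} fixes the notation and gives a criterion for an element of the characteristic subalgebra to vanish.

Section \ref{s3} treats the finite height case. Theorem \ref{rank} shows that the rank-one conjecture holds exactly when $q^{k+2}\ne-1$. Theorem \ref{quad} extends (\ref{old}) to a family with two indices.

In section \ref{s4} we describe the universal trace on the BMW algebras. They are not semisimple for the relevant parameters, and we need to know how their cell modules are linked.

Section \ref{s5} contains our main result, theorem \ref{main}. Corollary \ref{schur} gives explicit orthosymplectic analogues of (\ref{old}), and corollary \ref{orth} gives a presentation in the orthogonal case.

Remarks and proofs of auxiliary lemmas end with $\blacktriangleright$, other proofs with $\blacksquare$.

\section{Preliminaries}\label{s2}

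Our conventions are those of \cite{OP3}. The facts recalled in this section without proof can be found there or in \cite{OP1}.

\subsection{BMW algebras}

Let $q\notin\{0,\pm1\}$ and $\mu\notin\{0,q,-q^{-1}\}$ be complex numbers. The Kauffman category has objects $0,1,2,\dots$. Its morphisms are linear combinations of framed unoriented tangles, built from the crossing $\sigma$, the cap $\cap:2\to0$ and the cup $\cup:0\to2$, modulo the relations
\[
\sigma-\sigma^{-1}=(q-q^{-1})(1-\kappa),\qquad \cap\,\sigma=\mu\,\cap,\qquad
\cap\,\cup=\eta:=\frac{(q-\mu)(q^{-1}+\mu)}{\mu(q-q^{-1})}\ne0,
\]
where $\kappa:=\cup\,\cap$. The BMW algebra $\W_N$ \cite{BW,Mu} is the algebra ${\rm End}(N)$ \cite{MW}. It is generated by the copies $\sigma_i,\kappa_i$ of $\sigma,\kappa$ on the strands $i,i+1$. We write $1_i$ for the identity of $i$, write $\cap_i,\cup_i$ for $i$ nested caps or cups, and put $c:=\eta^{-1}\kappa$. We embed $\W_N$ in $\W_{N+1}$ by adding a strand on the right.

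Let $i_q:=(q^i-q^{-i})/(q-q^{-1})$. The $q$-antisymmetrizers are $a^{(0)}=1_0$, $a^{(1)}=1_1$ and, as long as the denominators do not vanish,
\begin{gather}
a^{(i+1)}=\frac{q^i}{(i+1)_q}\,\tilde a^{(i+1)},\qquad
\tilde a^{(i+1)}:=a^{(i)}(1+\alpha_i\sigma_i+\beta_i\kappa_i)\,a^{(i)},\label{anti}\\
\alpha_i:=\frac{q^{-2i}-1}{q-q^{-1}},\qquad \beta_i:=\frac{\mu(q^{-2i}-1)}{\mu+q^{1-2i}}.\notag
\end{gather}
They are idempotents and satisfy $\sigma_ja^{(i)}=a^{(i)}\sigma_j=-q^{-1}a^{(i)}$ for $j<i$. They absorb smaller $q$-antisymmetrizers and slide along nested caps and cups. Closing the last strand gives
\begin{equation}\label{close}
(1_{i-1}\otimes\cap)(a^{(i)}\otimes1_1)(1_{i-1}\otimes\cup)=\gamma_i\,a^{(i-1)},\qquad
\gamma_i=-\frac{q^{i-1}(\mu+q^{1-2i})(\mu^2-q^{4-2i})}{\mu\,(\mu+q^{3-2i})(q^i-q^{-i})}.
\end{equation}

\subsection{Yang--Baxter representations}

Let $V$ be a finite dimensional complex vector space. A \emph{Yang--Baxter matrix} is an operator $R\in{\rm Aut}(V^{\otimes2})$ with $R_1R_2R_1=R_2R_1R_2$. It is \emph{skew invertible} if $R^{ab}_{cd}$ is invertible as a matrix with row index $(a,c)$ and column index $(b,d)$. It is \emph{strict} skew invertible if $R^{-1}$ is skew invertible too. It is of the \emph{BMW type} if $\sigma_i\mapsto R_i$ defines representations $\rho=\rho_R$ of the algebras $\W_N$ on $V^{\otimes N}$, with $\rho(\kappa)\ne0$.

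From now on $R$ is skew invertible and of the BMW type. Then $\rk\rho(\kappa)=1$, and the matrix $D_R$ defined by $\Tr_{(2)}(D_R)_2R_1=I$ is invertible \cite{IOP2}. Moreover, $D_R\otimes D_R$ commutes with $R$.

\subsection{Characteristic subalgebra}

Let $F$ be a strict skew invertible Yang--Baxter matrix \emph{compatible} with $R$, that is, $R_1F_2F_1=F_2F_1R_2$ and $R_2F_1F_2=F_1F_2R_1$. For a matrix of generators $M$ put
\[
M_{\overline1}=M_1,\qquad M_{\overline{i+1}}=F_iM_{\overline i}F_i^{-1},\qquad Y_N=M_{\overline1}\cdots M_{\overline N}.
\]
The QM-algebra $\mathcal M(R,F)$ is defined by the relations $R_1Y_2=Y_2R_1$. Its characteristic subalgebra $\mathcal C(R,F)$ is spanned by the elements
\[
\ch(\alpha):=\Tr\bigl(D_R^{\otimes N}\,Y_N\,\rho(\alpha)\bigr),\qquad \alpha\in\W_N,\quad N\ge0 .
\]
They satisfy $\ch(\alpha\beta)=\ch(\beta\alpha)$ and $\ch(\alpha\otimes\beta)=\ch(\alpha)\ch(\beta)$. The \emph{contraction} and the \emph{elementary sums} are $g:=\ch(c)$ and $\e_i:=\ch(a^{(i)})$. We put $\e_i=0$ for $i<0$.

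\begin{lem}\label{crit}
Let $\alpha\in\W_N$. Then $\ch(\alpha)=0$ if and only if $\Tr(X\rho(\alpha))=0$ for all $X\in{\rm End}(V^{\otimes N})$ commuting with $\rho(\W_N)$. In particular, $\ch(\alpha)=0$ implies that $\Tr\rho(\alpha)=0$, and that $\ch(Z\alpha)=0$ for every central $Z\in\W_N$.
\end{lem}

\pf We compute in the free algebra on the entries of $M$, and write $\langle Y\rangle$ for the span of the entries of a matrix $Y$. Put $B=F_N\cdots F_1$ and $B'=F_1\cdots F_N$. For any matrix $Y$ on $V^{\otimes N}$, the skew invertibility of $F$, applied to one factor at a time, gives
\[
\langle YBM_1\rangle=\langle Y\rangle\langle M\rangle,\qquad \langle M_1B'Y\rangle=\langle M\rangle\langle Y\rangle .
\]
The braid and compatibility relations give $Y_{N+1}=Y_NBM_1B^{-1}=M_1B'Y_NB'^{-1}$ and, for $i<N$,
\[
[R_i,Y_{N+1}]=[R_i,Y_N]\,BM_1B^{-1},\qquad [R_{i+1},Y_{N+1}]=M_1B'\,[R_i,Y_N]\,B'^{-1}.
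\]
By induction, the entries of $Y_N$ span the degree $N$ part of the free algebra, so by counting they form a basis of it. Likewise the entries of the matrices $[R_i,Y_N]$, $i<N$, span the degree $N$ part of the ideal of relations. Hence the linear functionals on the degree $N$ part of $\mathcal M(R,F)$ are exactly the maps $Y_N\mapsto X$ with $X$ in the centralizer of $\rho(\W_N)$. This centralizer contains $1$, $\rho(Z)$ and the invertible operator $D_R^{\otimes N}$. The lemma follows.\done

\section{Finite height and orthogonal Yang--Baxter matrices}\label{s3}

\subsection{Finite height}

In this section $k\ge2$, and $q$ may be a root of unity. As in \cite{OP3}, we assume only that
\begin{equation}\label{restr}
\mu=q^{1-k},\qquad q^{2i}\ne1,\quad \mu\ne-q^{1-2i}\quad(1\le i\le k).
\end{equation}
Then $a^{(1)},\dots,a^{(k)},\tilde a^{(k+1)}$ are defined, $\mu\neq-q$, and $\gamma_1,\dots,\gamma_k\ne0$. The matrix $R$ has \emph{height} $k$ if $\rho(a^{(k)})\ne0$ and $\rho(\tilde a^{(k+1)})=0$. (In \cite{OP3} the conjugate of $\tilde a^{(k+1)}$ by the half twist is used.)

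The representations $\rho$ need not come from a monoidal functor on tangles, so we use the following substitute. For $f:a\to b$ and $N=a+2r=b+2r'$ put
\[
\hat f=(1_b\otimes\cup^{\otimes r'})\,f\,(1_a\otimes\cap^{\otimes r})\in\W_N ,
\]
and write $f\equiv0$ if $\rho(\hat f)=0$. Since $\rho(\kappa)\ne0$, this does not depend on $N$. Such morphisms form a tensor ideal. Indeed, $\hat f\hat h$ is a nonzero multiple of $\widehat{fh}$, the property is clearly inherited by $1_1\otimes f$, and $f\otimes1_1$ differs from $1_1\otimes f$ by braids.

For idempotents $\pi\in\W_N$ and $\pi'\in\W_{N-2r}$ write $\pi\sim\pi'$ if $\pi\equiv fh$ and $\pi'\equiv hf$ for some $f,h$. This is an equivalence relation. It respects tensor products, and $\pi\otimes\pi'\sim\pi'\otimes\pi$. Applying the cyclic property to $\hat f\hat h$ we get
\begin{equation}\label{equiv}
\pi\sim\pi'\quad\Longrightarrow\quad \ch(\pi)=g^r\ch(\pi'),\qquad \rk\rho(\pi)=\rk\rho(\pi').
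\end{equation}

\subsection{The rank-one property}

\begin{theor}\label{rank}
Assume (\ref{restr}).

\noindent{\rm (a)} If $q^{k+2}\ne-1$, then $\rk\rho_R(a^{(k)})=1$ for every $R$ of height $k$.

\noindent{\rm (b)} If $q^{k+2}=-1$, there is an $R$ of height $k$ with $\rk\rho_R(a^{(k)})=\binom{2k}{k}-\binom{2k}{k-2}>1$.
\end{theor}

\pf (a) Let $\partial_i:=(1_{i-1}\otimes\cap)(a^{(i)}\otimes1_1)$ be the contraction of an $i$-vector with a vector. We need a commutation rule between contraction and exterior multiplication.

\begin{lem}
For $1\le i\le k$ there are $w_i\in\W_2$ and $c_i\in\C$ such that
\begin{equation}\label{car}
a^{(i)}(\partial_i\otimes1_1)=(1_i\otimes\cap)(\tilde a^{(i+1)}\otimes1_1)(1_i\otimes w_i)+c_i\,a^{(i)}\otimes\cap .
\end{equation}
\end{lem}

\pf Denote the left hand side by $A$. Then $A\kappa_{i+1}=a^{(i)}\otimes\cap$. From (\ref{anti}) and the isotopies $(1_1\otimes\cap)\sigma_1=(\cap\otimes1_1)\sigma_2^{-1}$ and $(1_1\otimes\cap)\kappa_1=\cap\otimes1_1$ we get
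\[
(1_i\otimes\cap)(\tilde a^{(i+1)}\otimes1_1)=a^{(i)}\otimes\cap+A\,(\alpha_i\sigma_{i+1}^{-1}+\beta_i).
\]
So it suffices to invert $\alpha_i\sigma^{-1}+\beta_i$ in $\W_2$ modulo $\kappa$. Its value at $\sigma=q$ is a nonzero multiple of $\mu+q^{-1-2i}$, and its value at $\sigma=-q^{-1}$ is a nonzero multiple of $\mu+q^{3-2i}$. By (\ref{restr}) the only one of these numbers which can vanish is $\mu+q^{-1-2k}$. It is nonzero because $q^{k+2}\ne-1$.\tri

Put $\nabla_j:=(1_{k-j}\otimes\cap_j)(a^{(k)}\otimes1_j)$, so that $\nabla_0=a^{(k)}$ and $\nabla_j=\partial_{k-j+1}(\nabla_{j-1}\otimes1_1)$. We claim that for $1\le j\le k$ there is a morphism $f_j:j+1\to j-1$ with
\begin{equation}\label{order}
a^{(k-j+1)}(\nabla_j\otimes1_1)\equiv\nabla_{j-1}(1_k\otimes f_j).
\end{equation}
With $i=k-j+1$, the left hand side equals, by (\ref{car}),
\[
(1_i\otimes\cap)\bigl(\tilde a^{(i+1)}(\nabla_{j-1}\otimes1_1)\otimes1_1\bigr)(1_{k+j-1}\otimes w_i)+c_i\,\nabla_{j-1}\otimes\cap .
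\]
The second term has the required form. For $j=1$ the first term is $\equiv0$ by the height condition. For $j>1$ it has the required form by induction, because $(1_i\otimes\cap)(\nabla_{j-2}\otimes1_1)=\nabla_{j-1}$.

Using (\ref{order}) for $j=k,k-1,\dots,1$ in turn, we find $\nabla_k\otimes a^{(k)}\equiv a^{(k)}\otimes f$ for some $f:2k\to0$. Turning the last $k$ inputs into outputs by means of $\cup_k$ gives
\[
(a^{(k)}\otimes1_k)\cup_k\cap_k\,(a^{(k)}\otimes1_k)\equiv a^{(k)}\otimes f',\qquad f'\in\W_k .
\]
By (\ref{close}), $\cap_k(a^{(k)}\otimes1_k)\cup_k=\gamma_1\cdots\gamma_k\ne0$. So the left hand side is a nonzero multiple of an idempotent equivalent to $1_0$, and its image under $\rho$ has rank one. Thus $\rk\rho(a^{(k)})\cdot\rk\rho(f')=1$.

(b) The standard symplectic matrix with $\dim V=2k$ \cite{FRT,OP2} is a Laurent polynomial in $q$. It is skew invertible and of the BMW type with $\mu=-q^{-1-2k}$. For generic $q$ one has $\rho(\tilde a^{(k+1)})=0$, and $\rho(a^{(k)})$ projects onto the $k$-th fundamental module, of dimension $\binom{2k}k-\binom{2k}{k-2}$. By continuity the vanishing and the rank persist wherever the operators are defined. If $q^{k+2}=-1$, then $-q^{-1-2k}=q^{1-k}$, and the operators are defined by (\ref{restr}).\done

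Case (b) occurs for every $k$, since $q=\exp\bigl(\pi\sqrt{-1}/(k+2)\bigr)$ satisfies (\ref{restr}).

\subsection{Quadratic reciprocal relations}

\begin{theor}\label{quad}
Assume (\ref{restr}), and let $R$ have height $k$. The relations
\begin{equation}\label{new}
\e_{k-i}\,\e_{k-j}=g^{k-i-j}\,\e_i\,\e_j,\qquad i,j\ge0,\quad i+j\le k,
\end{equation}
hold in $\mathcal M(R,F)$ if and only if $\rk\rho(a^{(k)})=1$. In particular, they hold whenever $q^{k+2}\ne-1$.
\end{theor}

\pf Put $h_i=\rk\rho(a^{(i)})$. By lemma \ref{crit}, the relation $\e_k^2=g^k$ implies $h_k^2=1$. Conversely, let $h_k=1$ and put
\[
f=(a^{(k)}\otimes a^{(i)})(1_{k-i}\otimes\cup_i),\qquad f'=(1_{k-i}\otimes\cap_i)(a^{(k)}\otimes a^{(i)}).
\]
Sliding $a^{(i)}$ into $a^{(k)}$ and using (\ref{close}), we get $f'f=\gamma_k\cdots\gamma_{k-i+1}\,a^{(k-i)}$. So a multiple $\pi$ of $ff'$ is an idempotent, $\pi\sim a^{(k-i)}$, and $a^{(k)}\otimes a^{(i)}-\pi$ is an idempotent too. The image of the latter has rank $h_i-h_{k-i}$. This number is nonnegative for all $i$, so by symmetry it is zero. Hence $a^{(k)}\otimes a^{(i)}\sim a^{(k-i)}$ for $0\le i\le k$. In particular $a^{(k)}\otimes a^{(k)}\sim1_0$, and
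\[
a^{(k-i)}\otimes a^{(k-j)}\sim a^{(k)}\otimes a^{(k)}\otimes a^{(i)}\otimes a^{(j)}\sim a^{(i)}\otimes a^{(j)} .
\]
It remains to apply (\ref{equiv}).\done

\begin{rem}{\rm
The relations (\ref{old}) are the case $j=0$ of (\ref{new}), and they imply the others once $g$ is inverted. For $k\ge3$ they do not generate the same ideal of polynomials. Indeed, the substitution $g=\e_k=0$ trivializes (\ref{old}), but not the relation $\e_{k-1}^2=g^{k-2}\e_1^2$.}\tri
\end{rem}

\section{Traces on the BMW algebras}\label{s4}

For the rest of the paper we assume that
\begin{equation}\label{gen}
q\ \text{is not a root of unity},\qquad \mu\notin-q^{2\Z+1}.
\end{equation}
The second condition is only a normalization. The algebra $\W_N$ is unchanged by $q\mapsto-q^{-1}$, and if the condition fails for $q$, it holds for $-q^{-1}$. Under (\ref{gen}) all the $a^{(i)}$ are defined.

\subsection{Cell modules}

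We use the following known facts. The content of a box in row $i$ and column $j$ is ${\rm ct}=j-i$.

\begin{enumerate}
\item[(F1)] For $c'=1_{N-2}\otimes c$ one has $c'\W_Nc'=\W_{N-2}\otimes c\cong\W_{N-2}$. The quotient $\W_N/\W_Nc'\W_N$ is the Hecke algebra \cite{BW,MW}, which is semisimple under (\ref{gen}).

\item[(F2)] The algebra $\W_N$ is cellular \cite{Xi,En}. Its cell modules $\Delta_N(\lambda)$ are labelled by the partitions of size $N,N-2,\dots$ and depend continuously on $(q,\mu)$. For $|\lambda|=N$ they are the Specht modules. If $q$ is transcendental and $\mu=q^{1-D}$ with $D>2N$ odd, then $\Delta_N(\lambda)$ is the multiplicity space of the irreducible $U_q(so_D)$-module of highest weight $\lambda$ in the $N$-th tensor power of the vector module \cite{We,LR}.

\item[(F3)] Let $y_1=1$ and $y_{i+1}=\sigma_iy_i\sigma_i$. Then $y_{N+1}$ commutes with $\W_N$. For $j\ge1$ the element $Z_{N,j}=\sum_{i\le N}(y_i^j-\mu^{2j}y_i^{-j})$ is central in $\W_N$. It acts on $\Delta_N(\lambda)$ by the scalar $z_j(\lambda)=\sum(q^{2j\,{\rm ct}}-\mu^{2j}q^{-2j\,{\rm ct}})$, the sum being over the boxes of $\lambda$ \cite{LR,En}.

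\item[(F4)] One has $\kappa_{N+1}y_{N+1}^j\kappa_{N+1}=\omega_j\kappa_{N+1}$ with $\omega_j$ central in $\W_N$. On $\Delta_N(\nu)$,
\begin{equation}\label{bubble}
\sum_{j\ge0}\omega_ju^{-j}=\frac{u^2}{u^2-\mu^2}-\frac{\mu}{q-q^{-1}}
+\frac{(u-q^{-1}\mu)(u+q\mu)}{\mu(q-q^{-1})(u^2-\mu^2)}\prod_b\frac{u-\mu^2b^{-1}}{u-b}.
\end{equation}
Here $b$ runs over the numbers $q^{2{\rm ct}}$ for the addable boxes of $\nu$ and $\mu^2q^{-2{\rm ct}}$ for its removable boxes. This is the formula of \cite{BB}, section 7, in our normalization.
\end{enumerate}
The identities in (F3) and (F4) extend from generic parameters to all parameters by continuity.

\subsection{The universal trace}

Let $\T_N=\W_N/[\W_N,\W_N]$, and let $[\alpha]$ be the class of $\alpha$. The tensor product makes $\T=\bigoplus_N\T_N$ a graded commutative algebra, and $\ch:\T\to\mathcal C(R,F)$ is a surjective homomorphism. Our aim is to find its kernel. Put $e_i=[a^{(i)}]$, with $e_i=0$ for $i<0$, and write $g$ also for $[c]$. Let $f\mapsto\bar f$ be the quotient map $\T\to\Lambda:=\T/(g-1)$. In $\Lambda$ define
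\begin{equation}\label{weyl}
o_\lambda=\tfrac12\det\bigl(e_{\lambda'_i-i+j}+e_{\lambda'_i-i-j+2}\bigr)_{i,j=1}^r,\qquad r\ge\max(\lambda_1,1),
\end{equation}
where the $\lambda'_i$ are the column lengths of $\lambda$. These polynomials express the irreducible characters of the orthogonal groups through the characters $e_i$ of the exterior powers \cite{KT}. They form a basis of $\C[e_1,e_2,\dots]$, and $e_1o_\lambda$ is the sum of the $o_\nu$ over all $\nu$ which differ from $\lambda$ by one box.

For each $\lambda$ choose a primitive idempotent $\pi_\lambda\in\W_{|\lambda|}$ lifting a primitive idempotent of shape $\lambda$ of the Hecke algebra. Put $P_\lambda=\overline{[\pi_\lambda]}$. The next statement is known for generic parameters \cite{Tu,HR}; we need it under the assumption (\ref{gen}) alone.

\begin{prop}\label{frob}
{\rm (a)} $\T$ is the polynomial algebra $\C[g,e_1,e_2,\dots]$. The elements $g^r[\pi_\lambda]$ with $|\lambda|+2r=N$ form a basis of $\T_N$.

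\noindent{\rm (b)} If $\chi_\lambda$ is the character of $\Delta_N(\lambda)$, then $\overline{[\alpha]}=\sum_\lambda\chi_\lambda(\alpha)\,o_\lambda$ for all $\alpha\in\W_N$.
\end{prop}

\pf (a) By (F1) and induction, the idempotents $\pi_\lambda\otimes c^{\otimes r}$ represent the conjugacy classes of primitive idempotents of $\W_N$. Their classes in $\T_N$ are linearly independent, as one sees by taking traces on the simple modules.

By (F1) and the cyclic property, the image of $\W_Nc'\W_N$ in $\T_N$ is $g\T_{N-2}$. The quotient is the corresponding space for the Hecke algebra, which is spanned by the monomials in the $e_i$. So the monomials of degree $N$ in $g,e_1,e_2,\dots$ span $\T_N$. The two families have the same cardinality, hence both are bases.

(b) By (a) we may take $\alpha=a^{(i_1)}\otimes\dots\otimes a^{(i_l)}\otimes c^{\otimes r}$. This idempotent is defined on a Zariski open, hence connected, set of parameters. There $\chi_\lambda(\alpha)$ is continuous and integer valued, so it is constant. By (F2) it equals the multiplicity of the highest weight $\lambda$ in the tensor product of the exterior powers of degrees $i_1,\dots,i_l$ for $so_D$, with $D$ large and odd. This is the coefficient of $o_\lambda$ in $e_{i_1}\cdots e_{i_l}$.\done

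Thus $\Lambda=\C[e_1,e_2,\dots]$, and
\begin{equation}\label{tri}
P_\lambda=o_\lambda+\sum_{|\nu|<|\lambda|}d_{\nu\lambda}\,o_\nu ,
\end{equation}
where $|\lambda|-|\nu|$ is even. The coefficients are the decomposition numbers of $\W_N$ for any $N=|\lambda|+2r$.

Call an element of $\Lambda$ \emph{effective} if it is a combination of the $P_\lambda$ with nonnegative integer coefficients. Classes of idempotents are effective, so multiplication by $e_1$ preserves effectivity. By (\ref{tri}) we have:
\begin{enumerate}
\item[($*$)] if $o_\lambda$ is a term of maximal size in an effective $f$, then every $o_\nu$ occurring in $P_\lambda$ occurs in $f$.
\end{enumerate}

\subsection{Linkage}

If $o_\nu$ occurs in $P_\lambda$, then $\Delta_{|\lambda|}(\lambda)$ is a composition factor of $\Delta_{|\lambda|}(\nu)$, so $z_j(\nu)=z_j(\lambda)$ for all $j$. If $\mu^2\notin q^{2\Z}$, the numbers $z_j(\lambda)$ determine the contents of $\lambda$, because distinct exponential functions of $j$ are linearly independent. Hence
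\begin{equation}\label{ss}
\mu^2\notin q^{2\Z}\quad\Longrightarrow\quad P_\lambda=o_\lambda\ \text{ for all }\lambda .
\end{equation}

Now let $\mu^2=q^{2-2\delta}$ with $\delta\in\Z$. For even $\delta$ we have $\mu=q^{1-\delta}$ by (\ref{gen}). Following \cite{CDM}, encode $\lambda$ by the set $x(\lambda)$ of the numbers
\[
x_i=\lambda'_i-i+1-\delta/2\ \in\ \mathbb X:=\Z+\delta/2,\qquad i=1,2,\dots
\]
Adding or removing a box moves one element of $x(\lambda)$ by $+1$ or $-1$ to a vacant place. A move $x\to x'$ corresponds to $b=q^{1-\delta+x^2-x'^2}$ in (\ref{bubble}), and it changes $z_j$ by
\[
b^j-\mu^{2j}b^{-j}=\frac{q^{j(1-\delta)}}{q^j-q^{-j}}\,\bigl(q^{2jx}+q^{-2jx}-q^{2jx'}-q^{-2jx'}\bigr).
\]
So the numbers $z_j(\lambda)$ carry the same information as the multiset $\{|x_i|\}$, which we call the \emph{weight} of $\lambda$. All terms of $P_\lambda$ have the same weight. Therefore the weight components of an effective element are effective.

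Two partitions of the same weight differ by finitely many sign changes $x\to-x$, and each of these changes the size by $-2x$. Together with (\ref{tri}) this gives:
\begin{enumerate}
\item[($**$)] if $-x\in x(\lambda)$ for every positive $x\in x(\lambda)$, then $P_\lambda=o_\lambda$.
\end{enumerate}

We split the operator of multiplication by $e_1$ as
\[
e_1=S+\sum_{p\in\mathbb X,\ p\ge0}(T_p+T'_p).
\]
Here $T_p$ collects the moves which change $|x|$ from $p$ to $p+1$, and $T'_p$ collects the opposite moves. The operator $S$ collects the moves $\pm\frac12\to\mp\frac12$, so $S=0$ for even $\delta$. Different summands change the weight in different ways. Hence each of them preserves effectivity.

Call two partitions \emph{linked} if they have the same weight and, in case this weight does not contain $0$, their numbers of positive $x_i$ have the same parity. The next proposition belongs to the block theory of the Brauer and BMW algebras \cite{CDM,RS}. We prove it in the form we need.

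\begin{prop}\label{link}
Every $o_\nu$ occurring in $P_\lambda$ has $\nu$ linked to $\lambda$. The projection of $\Lambda$ onto the span of a linkage class is induced on $\T_N$ by multiplication by a central idempotent of $\W_N$.
\end{prop}

\pf The Cartan matrix of a cellular algebra is $d^{\,t}d$, where $d$ is the decomposition matrix \cite{GL}. So the first assertion implies that primitive idempotents with unlinked labels lie in different blocks. By proposition \ref{frob}(a) this gives the second assertion.

For odd $\delta$ each sign change alters the parity of the size, and the first assertion is clear. So let $\delta$ be even and $0\notin x(\lambda)$. We argue by induction on $|\lambda|$.

Suppose that a box can be removed from $\lambda$ by a move other than $1\to0$, giving $\nu$. For a suitable $p\ge1$, one of the effective elements $T_pP_\nu$, $T'_pP_\nu$ contains $o_\lambda$ as a term of maximal size. These operators preserve the number of positive $x_i$, and we conclude by induction and ($*$).

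We may now suppose that $1\to0$ is the only move which removes a box. If $-1\in x(\lambda)$, then $x(\lambda)$ contains all negative integers and ($**$) applies. Otherwise, let $\nu$ be obtained by replacing $1$ with $-1$. The weight of $\nu$ contains $1$ once and does not contain $0$. Therefore
\[
T_0T'_0P_\nu=P_\nu+\vartheta P_\nu ,
\]
where $\vartheta$ changes the sign of the element $\pm1$. The term of maximal size in $\vartheta P_\nu$ is $o_\lambda$, and by induction all its terms are linked. By ($*$) it suffices to prove that $\vartheta P_\nu$ is effective.

Put $N=|\nu|$ and $y=y_{N+1}$. Let $\Pi\in\C[y]$ be the projector onto the generalized eigenspace of $y$ with eigenvalue $q\mu$. For any $\tau$, the only eigenvalue of $Z_{N,j}$ on $\pi_\nu\Delta_{N+1}(\tau)$ is $z_j(\nu)$. So every eigenvalue $b$ of $y$ on this space satisfies
\[
b^j-\mu^{2j}b^{-j}=z_j(\tau)-z_j(\nu)\qquad\text{for all } j\geq1 .
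\]
Hence $b=q\mu$ exactly when the weight of $\tau$ is that of $\nu$ with $1$ replaced by $0$. By proposition \ref{frob}(b), the idempotent $\pi_\nu\Pi\in\W_{N+1}$ has class $T'_0P_\nu$. As an element of $\W_{N+2}$ it has class $e_1T'_0P_\nu$.

By (F4), $\kappa_{N+1}\pi_\nu\Pi\kappa_{N+1}=\omega\pi_\nu\kappa_{N+1}$ with $\omega$ central in $\W_N$. The scalar by which $\omega$ acts on $\Delta_N(\nu)$ is the residue at $u=q\mu$ of $u^{-1}$ times (\ref{bubble}). The value $b=q\mu$ belongs to the moves $\pm1\to0$, so it occurs once for $\nu$. The value $b=q^{-1}\mu$ belongs to the moves $0\to\pm1$, so it does not occur. Thus $u=q\mu$ is a simple pole, and the scalar is nonzero.

It follows that $\pi_\nu\Pi$ acts nontrivially on the simple $\W_{N+2}$-module corresponding to $\pi_\nu\otimes c$. So $e_1T'_0P_\nu-P_\nu$ is effective, and so is its weight component $\vartheta P_\nu$.\done

\section{Quantum matrix algebra in the orthosymplectic case}\label{s5}

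\subsection{Reciprocal spectra}

A \emph{reciprocal spectrum of type} $(m|2n)$ is a collection of nonzero complex numbers $g$, $\xi_1,\dots,\xi_m$, $\zeta_1,\dots,\zeta_{2n}$ such that the multiset $\{\xi_i\}$ is stable under $\xi\mapsto g/\xi$, and $\zeta_j\zeta_{n+j}=g$ for $1\le j\le n$. It assigns values to the $e_i$ by
\begin{equation}\label{spec}
E(z):=\sum_{i\ge0}e_iz^i=\frac{\prod_{i=1}^m(1+\xi_iz)}{\prod_{j=1}^{2n}(1-\zeta_jz)} .
\end{equation}

Fix $\delta\in\Z$ and put $m=\delta+2n$, $t(z)=z^{-\delta/2}E(z)$ and $s=z+z^{-1}$. Call a series $\sum_{x\in\mathbb X}c_xz^x$ \emph{$\pm$-symmetric} if $c_{-x}=\pm c_x$. Let $\X_n^\pm$ be the set of numerical series $E(z)=1+\cdots$ such that $Q(s)t(z)$ is $\pm$-symmetric for some monic polynomial $Q$ of degree $n$. Clearly $\X^\pm_{n-1}\subset\X^\pm_n$. The series $Q(s)t(z)$ starts with $z^{-m/2}$, so by symmetry it ends with $\pm z^{m/2}$. Hence $\X_n:=\X_n^+\cup\X_n^-$ is the set of all series (\ref{spec}) with $g=1$. Let $I_n\subset\Lambda$ be the ideal of polynomials vanishing on $\X_n$.

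Define two infinite matrices $G^\pm$ by
\begin{equation}\label{G}
G^\pm_{ij}=u^\pm_{i+j}+u^\pm_{i-j}\quad(i\in\Z,\ j\ge0),\qquad u^\pm_i:=e_i\pm e_{\delta-i}.
\end{equation}
Let $\mathfrak a^\pm_n\subset\Lambda$ be the ideal generated by the minors of order $n+1$ of $G^\pm$.

To compute $I_n$ we exhaust $\Lambda$ by exterior powers. Take a large $L\in\mathbb X$ and put $r=L+1-\delta/2$. Let $U$ be the span of the monomials $v_x=z^{-x}$ with $x\in\mathbb X$, $|x|\le L$. For a series $h$ and $v\in U$ let $(h,v)$ be the constant term of $hv$. Column operations in (\ref{weyl}) give $o_\lambda=\det\bigl((s^{j-1}t,v_{x_i})\bigr)$. So the map
\begin{equation}\label{wedge}
u_1\wedge\dots\wedge u_r\ \mapsto\ \det\bigl((s^{j-1}t,u_i)\bigr)_{i,j=1}^r
\end{equation}
identifies $\bigwedge^rU$ with the span $\Lambda^L$ of the $o_\lambda$ with $\lambda_1\le r$ and $x_1\le L$. The inclusion $\Lambda^L\subset\Lambda^{L+1}$ becomes $f\mapsto f\wedge v_{-L-1}$.

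Write $U=U_+\oplus U_-$, where $U_\pm$ is spanned by the vectors $v_p^\pm=v_p\pm v_{-p}$, and put $d_\pm=\dim U_\pm$. Then
\[
\Lambda^L=\bigoplus_{a+b=r}\Lambda_{a,b},\qquad \Lambda_{a,b}:={\textstyle\bigwedge^aU_+\otimes\bigwedge^bU_-}.
\]

\begin{prop}\label{ideal}
{\rm (a)} For large $L$ one has $I_n\cap\Lambda^L=\bigoplus_{a,b>n}\Lambda_{a,b}$.

\noindent{\rm (b)} $I_n=\mathfrak a^+_n\mathfrak a^-_n$, and the set of zeros of $I_n$ is $\X_n$.
\end{prop}

\pf (a) We show by induction on $n$ that the elements of $\Lambda^L$ vanishing on $\X_n^+$ form the space $\bigoplus_{b>n}\Lambda_{a,b}$. The same argument with the signs exchanged gives $\bigoplus_{a>n}\Lambda_{a,b}$ for $\X_n^-$. We start from $\X_{-1}^+=\emptyset$.

The pairing on $U$ is nondegenerate, and $U_+\perp U_-$. Also $U_\pm=w_\pm\,\C[s]_{<d_\pm}$, where $w_\pm=z^{-1/2}\pm z^{1/2}$ for odd $\delta$, while $w_+=1$ and $w_-=z^{-1}-z$ for even $\delta$. The points of $\X_n^+$ are given by $t=w_+A(s)/Q(s)$, where $A$ and $Q$ are arbitrary monic polynomials of degrees $d_+-r+n$ and $n$. If the first degree is negative, then $\X_n^+$ is empty, $\Lambda_{a,b}=0$ for $b\le n$, and the claim is trivial.

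Fix a point of $\X_n^+$. In (\ref{wedge}) replace the powers of $s$ by
\[
1,\ s,\ \dots,\ s^{n-1},\quad Q,\ sQ,\ \dots,\ s^{r-n-1}Q .
\]
The last $r-n$ columns are then pairings with the elements $w_+s^jA$ of $U_+$, so they vanish on $U_-$. Hence evaluation at our point vanishes on $\Lambda_{a,b}$ for $b>n$. On $\Lambda_{r-n,n}$ it equals $\pm\phi_+\otimes\phi_-$, where $\phi_+$ comes from the last $r-n$ columns and $\phi_-$ from the first $n$. Since $\X^+_{n-1}\subset\X^+_n$, it remains to show that the forms $\phi_+\otimes\phi_-$ span the dual of $\Lambda_{r-n,n}$.

Take $A$ and $Q$ such that $AQ$ has simple roots. The form $\phi_+$ is the Pl\"ucker vector of the subspace of $U_+\cong\C[s]_{<d_+}$ which consists of the polynomials vanishing at the roots of $A$. Under the fixed isomorphism $\bigwedge^{r-n}U_+\cong\bigwedge^{\deg A}U_+^*$ it is therefore a nonzero multiple of the exterior product of the evaluations at these roots.

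Next, the functional $h\mapsto(t,w_-h)$ on $\C[s]$ vanishes on the multiples of $Q$. So it is a combination of the evaluations at the roots of $Q$. All its coefficients are nonzero. Otherwise $Q_1t$ would be $+$-symmetric for a proper divisor $Q_1$ of $Q$, hence of the form $w_+A_1(s)$, and $AQ_1=A_1Q$ would contradict the coprimality of $A$ and $Q$. By the Vandermonde formula, $\phi_-$ is a nonzero multiple of the exterior product of the evaluations at the roots of $Q$.

Evaluations span the dual of any space $\C[s]_{<d}$, and the roots of $A$ and $Q$ range over a Zariski dense set. Hence the forms $\phi_+\otimes\phi_-$ span, as required.

(b) We have $G^\pm_{x+\delta/2,\,j}=\bigl((z^j+z^{-j})t,\ v_x\pm v_{-x}\bigr)$. So the Laplace expansion of (\ref{wedge}) shows that $\Lambda_{a,b}\subset\mathfrak a^+_n\mathfrak a^-_n$ for $a,b>n$. Thus $I_n\subset\mathfrak a^+_n\mathfrak a^-_n$.

The same formula shows that, at a numerical point, the rank of $G^\mp$ is the codimension in $\C[s]$ of the ideal $\{Q:\ Qt\text{ is $\pm$-symmetric}\}$. Hence the set of zeros of $\mathfrak a_n^\mp$ is $\X_n^\pm$. This gives the opposite inclusion and the last assertion.\done

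\subsection{Stable subspaces}

Call a subspace of $\Lambda$ \emph{stable} if it is preserved by multiplication by $e_1$ and by the projections onto the spans of the linkage classes.

\begin{prop}\label{stable}
Every stable subspace $I\ne0,\Lambda$ equals $I_n$ for some $n\ge0$ with $\delta+2n\ge0$.
\end{prop}

\pf The space $I$ is the sum of its weight components. So it is preserved by $S$, $T_p$, $T'_p$, and by the operators $C_p$ which count the multiplicity of $p$ in the weight. The operators $S$, $C_p$ with $p\le L$, and $T_p,T'_p$ with $p<L$ preserve $\Lambda^L=\bigwedge^rU$. They act on it as the derivations induced by the corresponding operators on $U$, and the latter preserve $U_+$ and $U_-$.

These operators generate the Lie algebra $gl(U_+)\oplus gl(U_-)$. Indeed, on each of $U_\pm$ the operators $T_p$ and $T'_p$ are nonzero multiples of the matrix units connecting $v^\pm_p$ and $v^\pm_{p+1}$, except that $T_0$ and $T_0'$ vanish on $U_-$. The projector onto the first basis vector of $U_+$ is $C_0$ or $(C_{1/2}+S)/2$. Given the projector onto $v_p^+$, its commutators with $T_p$ and $T'_p$ give their $U_+$-parts, and from these we get the projector onto $v^+_{p+1}$. So we obtain $gl(U_+)$. Subtracting the $U_+$-parts from $T_p$, $T'_p$ and $C_p$, we obtain $gl(U_-)$.

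The nonzero spaces $\Lambda_{a,b}$ with $a+b=r$ are irreducible and pairwise nonisomorphic modules over this Lie algebra. Thus $I\cap\Lambda^L$ is a sum of some of them. The space $\Lambda_{a,b}$ is nonzero when
\[
a\ge a_0:=\max(0,r-d_-),\qquad b\ge b_0:=\max(0,r-d_+).
\]
These bounds do not depend on $L$, and $a_0\ge b_0$. Moreover, $b_0$ is the least $n\ge0$ with $\delta+2n\ge0$. Call $(a,b)$ \emph{allowed} if it satisfies these bounds and $a+b$ exceeds a fixed large number. Let $\Sigma$ be the set of allowed pairs with $\Lambda_{a,b}\not\subset I$. It has two properties.

First, for $0\ne f\in\Lambda_{a,b}$ the element $f\wedge v_{-L-1}=\frac12f\wedge(v^+_{L+1}-v^-_{L+1})$ has two nonzero components. So for an allowed pair
\begin{equation}\label{pascal}
(a,b)\in\Sigma\quad\Longleftrightarrow\quad(a+1,b)\in\Sigma\ \text{ or }\ (a,b+1)\in\Sigma .
\end{equation}

Second, if $(a,b)$ and $(b,a)$ are both allowed, then both or neither lie in $\Sigma$. Indeed, in this case $a,b\le d_-$, so $\Lambda_{a,b}$ contains a nonzero element which does not involve $v_0$. The substitution $v_x\mapsto{\rm sign}(x)v_x$ takes this element to a nonzero element of $\Lambda_{b,a}$. The substitution acts by a scalar on each linkage class, so it preserves $I\cap\Lambda^L$.

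Since $I\ne\Lambda$, the set $\Sigma$ is nonempty. By (\ref{pascal}) it contains all allowed pairs below any of its points, and each of its points starts an infinite increasing path in $\Sigma$. Since $I\ne0$, some allowed pair is not in $\Sigma$, and then no larger pair is. So $\min(a,b)$ is bounded on $\Sigma$, and along each path one of the coordinates is eventually constant.

Thus $\Sigma$ is the union of a strip $\{b\le n\}$ and a strip $\{a\le n'\}$ of allowed pairs, one of which may be empty. By the second property, $n'\ge a_0$ implies $n\ge n'$, and $n\ge a_0$ implies $n'\ge n$. So either $n'=n$, or the second strip is empty and $b_0\le n<a_0$. In both cases $n\geq b_0$, and $\Sigma$ consists of the allowed pairs with $\min(a,b)\le n$. Proposition \ref{ideal}(a) gives $I=I_n$.\done

\subsection{Reciprocal relations}

\begin{theor}\label{main}
Let $q$ be not a root of unity, normalized as in (\ref{gen}). Let $R$ be any skew invertible Yang--Baxter matrix of the BMW type. Then $\mu^2=q^{2-2\delta}$ for an integer $\delta$, and there is a pair $m,n\ge0$ with $m-2n=\delta$ such that the following holds for every QM-algebra $\mathcal M(R,F)$.

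\smallskip\noindent{\rm (a)} A polynomial in $g,\e_1,\e_2,\dots$ vanishes in $\mathcal M(R,F)$ if and only if it vanishes, under the substitution (\ref{spec}), on all reciprocal spectra of type $(m|2n)$.

\smallskip\noindent{\rm (b)} Replace $e_i$ by $g^{-i/2}\e_i$ in the matrices (\ref{G}). After $g^{\pm1/2}$ is adjoined to $\mathcal C(R,F)$, the ideal of relations is generated by the reciprocal relations
\begin{equation}\label{minors}
\Gamma^+\,\Gamma^-=0,
\end{equation}
where $\Gamma^\pm$ runs over the minors of order $n+1$ of $G^\pm$.

\smallskip\noindent{\rm (c)} The series $H_R(z)=\sum_i\rk\rho_R(a^{(i)})\,z^i$ is rational. The number $n$ is the least one for which $H_R$ has the form (\ref{spec}) with a reciprocal spectrum of type $(\delta+2n|2n)$ and $g=1$.
\end{theor}

We say that $R$ and $\mathcal M(R,F)$ are of the \emph{type} $OSp(m|2n)$.

\medskip
\pf Let $J=\bigoplus_NJ_N$ be the kernel of $\ch:\T\to\mathcal C(R,F)$, and let $\bar J\subset\Lambda$ be its image. Let $J^0\subset\bar J$ be the span of those $P_\lambda$ for which $\rho(\pi_\lambda)=0$.

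The map $[\alpha]\mapsto\Tr\rho(\alpha)$ is multiplicative and sends $g$ to $1$. So it defines a homomorphism $\chi:\Lambda\to\C$, which is the evaluation at $E=H_R$. By lemma \ref{crit},
\begin{equation}\label{chi}
\chi(\bar J)=0,\qquad\text{while}\quad \chi(P_\lambda)=\rk\rho(\pi_\lambda).
\end{equation}
In particular $1\notin\bar J$, and every $P_\lambda$ which lies in $\bar J$ lies in $J^0$.

The space $J^0$ is nonzero. Indeed, there are at most $2^N$ Specht modules of degree $N$, and the squares of their dimensions add up to $N!$. For large $N$ one of them therefore has dimension greater than $(\dim V)^N$. It is not a composition factor of $V^{\otimes N}$, so the corresponding $\rho(\pi_\lambda)$ is zero.

The space $J^0$ is preserved by $e_1$. Indeed, if $\rho(\pi_\lambda)=0$, then $\rho$ kills all primitive summands of $\pi_\lambda\otimes1_1$. Each of them is conjugate to some $\pi_\nu\otimes c^{\otimes r}$, and then $\rho(\pi_\nu)=0$ because $\rho(c)\ne0$.

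Suppose that $\mu^2\notin q^{2\Z}$. By (\ref{ss}), $J^0$ is spanned by some of the $o_\lambda$. The set of these $\lambda$ is nonempty and closed under removing a box, so $1\in J^0$. This is a contradiction. Hence $\mu^2=q^{2-2\delta}$ with $\delta\in\Z$.

By proposition \ref{link} the space $J^0$ is stable. By the same proposition and lemma \ref{crit}, the ideal $\bar J$ is stable too. So proposition \ref{stable} gives
\[
J^0=I_n,\qquad \bar J=I_{n'} .
\]
Put $m=\delta+2n$. If $n=b_0$, then $I_n$ is the largest of these ideals, so $\bar J=J^0$. Let $n>b_0$, so that $n\ge1$ and $m\ge2$. Let $\nu$ be the rectangle with $n$ columns of length $m-1$. Then
\[
x(\nu)=\bigl\{\tfrac m2+n-1,\dots,\tfrac m2\bigr\}\cup\bigl\{-\tfrac m2,-\tfrac m2-1,\dots\bigr\},
\]
and $P_\nu=o_\nu$ by ($**$). Up to sign, $o_\nu\in\Lambda^L$ is a product of $n$ factors $v_p\wedge v_{-p}=-\frac12v_p^+\wedge v_p^-$ and of factors $v_{-p}=\frac12(v_p^+-v_p^-)$, all with different $p>0$. By proposition \ref{ideal}(a), $P_\nu\in I_{n-1}$ and $P_\nu\notin I_n=J^0$. So $\chi(P_\nu)\ne0$ by (\ref{chi}). Hence $I_{n-1}\not\subset\bar J$, so $n'\ge n$, and again
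\[
\bar J=J^0=I_n .
\]

Now let $f\in\T_N$ with $\bar f\in I_n$. Expand $f$ in the basis $g^r[\pi_\lambda]$. Since $\bar f\in J^0$, only those $\lambda$ with $\rho(\pi_\lambda)=0$ occur, and so $\ch(f)=0$. Thus
\begin{equation}\label{sat}
J_N=\{f\in\T_N:\ \bar f\in I_n\}.
\end{equation}
The set of reciprocal spectra is stable under the rescalings $(g,\xi,\zeta)\mapsto(\theta^2g,\theta\xi,\theta\zeta)$. So its ideal is graded, and a homogeneous polynomial vanishes on it as soon as it vanishes on the spectra with $g=1$. This proves (a).

An element $f\in\T_N$ equals $g^{N/2}\bar f(g^{-1/2}e_1,g^{-1}e_2,\dots)$. So (b) follows from (\ref{sat}) and proposition \ref{ideal}(b).

Finally, $\chi(I_n)=0$ gives $H_R\in\X_n$ by proposition \ref{ideal}(b). If $n=b_0$, the set $\X_{n-1}$ is empty. If $n>b_0$, then $H_R\notin\X_{n-1}$, because $P_\nu\in I_{n-1}$ and $\chi(P_\nu)\ne0$. This proves (c).\done

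By (a), the algebra $\mathcal C(R,F)$ depends only on the type of $R$. It has no nonzero nilpotent elements, and $g$ is not a zero divisor in it.

We can also write relations which have the shape of (\ref{new}) and need no localization. Put $s_\lambda=\det(\e_{\lambda'_i-i+j})$ and consider the rectangle with $m$ rows of length $2n$. Let $\mathfrak s^{(i)}$ be $s_\lambda$ for this rectangle with a column of length $i$ attached on the right. Let $\mathfrak s_{(j)}$ be $s_\lambda$ for this rectangle with a row of length $j$ attached below. In the Hecke case such elements define the eigenvalues of $M$ \cite{GPS}.

\begin{cor}\label{schur}
In a QM-algebra of the type $OSp(m|2n)$,
\begin{align*}
\mathfrak s^{(m-i)}\,\mathfrak s^{(m-j)}&=g^{m-i-j}\,\mathfrak s^{(i)}\,\mathfrak s^{(j)}, && i,j\ge0,\quad i+j\le m,\\
\mathfrak s_{(n+j)}&=g^{j}\,\mathfrak s_{(n-j)}, && 0\le j\le n .
\end{align*}
\end{cor}

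\pf By the factorization formula of \cite{BR}, the substitution (\ref{spec}) sends $\mathfrak s^{(i)}$ to $e_i(\xi)\prod_{a,b}(\xi_a+\zeta_b)$ and $\mathfrak s_{(j)}$ to $e_j(\zeta)\prod_{a,b}(\xi_a+\zeta_b)$. Here $e_i(\cdot)$ are the elementary symmetric polynomials. On a reciprocal spectrum
\[
e_{m-i}(\xi)=g^{-i}e_m(\xi)e_i(\xi),\qquad e_m(\xi)^2=g^m,\qquad e_{n+j}(\zeta)=g^je_{n-j}(\zeta).
\]
It remains to apply theorem \ref{main}(a).\done

\begin{rem}{\rm
The standard orthosymplectic matrices \cite{I} have $\mu=q^{1-m+2n}$ and tend to the graded flip as $q\to1$. By (\ref{anti}), the projectors $\rho(a^{(i)})$ tend to the graded antisymmetrizers. Hence $H_R(z)=(1+z)^m/(1-z)^{2n}$, and by theorem \ref{main}(c) these matrices have the type $OSp(m|2n)$ in our sense. So every type with $m\ne2n$ occurs.}\tri
\end{rem}

\subsection{Orthogonal case and resolution of the relations}

\begin{cor}\label{orth}
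Let $q$ be not a root of unity, let $\mu=q^{1-k}$, and let $R$ have height $k$. Then $\mathcal C(R,F)$ is the commutative algebra with generators $g,\e_1,\dots,\e_k$ and defining relations (\ref{new}). It is a free $\C[g]$-module with the basis
\[
\e_{\lambda'_1}\e_{\lambda'_2}\cdots,\qquad \lambda'_1+\lambda'_2\le k .
\]
\end{cor}

\pf We have $\e_i=0$ for $i>k$, and the relations (\ref{new}) hold by theorems \ref{rank} and \ref{quad}. They replace a product $\e_a\e_b$ with $a+b>k$ by $g^{a+b-k}\e_{k-a}\e_{k-b}$. So the listed monomials span the algebra with this presentation over $\C[g]$. It remains to show that the dimension of the degree $N$ part of $\mathcal C(R,F)$ is at least the number of $\lambda$ with $\lambda'_1+\lambda'_2\le k$ and $|\lambda|\in\{N,N-2,\dots\}$.

By the proof of theorem \ref{quad}, $H_R$ is a palindromic polynomial of degree $k$. Hence $R$ has the type $OSp(k|0)$. The reciprocal spectra of this type with $g=1$ are the spectra of the elements of the group $O(k)$. The $o_\lambda$ with $\lambda'_1+\lambda'_2\le k$ restrict to the irreducible characters of $O(k)$, which are linearly independent. Theorem \ref{main}(a) gives the required bound.\done

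\begin{rem}{\rm
In \cite{OP3}, section 4.6, the relations (\ref{old}) are resolved after inverting $g$. For $k=2\ell$ the resolution is $\e_{\ell+i}=\pm g^i\e_{\ell-i}$. For $k=2\ell-1$ it is $\e_{\ell+i}=g^{i+1/2}\e_{\ell-1-i}$, where $g^{1/2}:=g^{1-\ell}\e_k$. These substitutions satisfy all the relations (\ref{new}). So, under the assumptions of corollary \ref{orth}, the remaining generators are algebraically independent:
\[
\mathcal C(R,F)[g^{-1}]\cong
\begin{cases}
\C[g^{\pm1},\e_1,\dots,\e_\ell]\times\C[g^{\pm1},\e_1,\dots,\e_{\ell-1}], & k=2\ell,\\[2pt]
\C[g^{\pm1/2},\e_1,\dots,\e_{\ell-1}], & k=2\ell-1 .
\end{cases}
\]
In particular, for even $k$ both components are always present.}\tri
\end{rem}

\end{document}
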